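\documentclass[11pt, letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}

\title{A Short Proof that 2-Ruling Sets Take Constant Time and Linear Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this work, we give a short proof of the theorem of Cambus, Kuhn, Pai, and Uitto [DISC'23] that a $2$-ruling set can be computed, with high probability, in $O(1)$ rounds of the Congested Clique, in $O(1)$ rounds of linear memory MPC with optimal total space, and in $O(1)$ streaming passes with $O(n)$ words.

We show that a single step of Luby's algorithm, with marking probability about $1/\sqrt{\deg(v)}$, reduces the problem to a subgraph with at most $3n/2$ edges in expectation. The proof adds two nodes to the marked set and then counts disjoint neighborhoods. It needs no good and bad nodes, degree classes, degree reduction, or second phase, and its only tail bound is Markov's inequality.
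\end{abstract}

\section{Introduction}

In this paper, we revisit the parallel computation of ruling sets. Let $G=(V,E)$ be a simple graph with $n$ nodes and $m$ edges. A \emph{$\beta$-ruling set} of $G$ is an independent set that lies within distance $\beta$ of every node, so the case $\beta=1$ is a maximal independent set (MIS). For $\beta=2$, Cambus, Kuhn, Pai, and Uitto~\cite{CKPU23} proved that constant time suffices in three models in which one machine can store $O(n)$ words of $O(\log n)$ bits. The models are recalled in Section~\ref{sec:impl}. Our contribution is a simpler, self-contained proof of their theorem.

\begin{theorem*}[Main Theorem]
A $2$-ruling set can be computed by a randomized algorithm that, with high probability,\footnote{That is, with probability at least $1-n^{-c}$, where $c\ge1$ is any constant fixed in advance. We write w.h.p.} takes
\begin{enumerate}
\item $O(1)$ rounds in the Congested Clique model;
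\item $O(1)$ rounds in the MPC model with $O(n)$ words per machine and $O(n+m)$ words in total;
\item $O(1)$ passes in the semi-streaming model with $O(n)$ words of space.
\end{enumerate}
The output is always correct, and the bounds on memory and bandwidth always hold.
\end{theorem*}

\subsection{Previous Works on Ruling Sets}

Every MIS is a $2$-ruling set, so the algorithms of~\cite{Luby86,ABI86} solve the problem in $O(\log n)$ rounds. In the Congested Clique, the best bounds before~\cite{CKPU23} were $O(\log\log\log n)$ rounds~\cite{HPS14} and, through MIS, $O(\log\log\Delta)$ rounds for maximum degree $\Delta$~\cite{GGKMR18}.

The algorithm of~\cite{CKPU23} first lowers the maximum degree below $n^{1/8}$ and then samples each node $v$ with probability $1/\sqrt{\deg(v)}$. The analysis separates good nodes, which expect many sampled neighbors, from bad nodes, which it treats one degree class at a time. Dependencies are controlled through bounded differences and a coloring of $G^7$. The procedure is run twice before the remaining graph is shown to be sparse.

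The closest later work is by Giliberti and Parsaeian~\cite{GP24}, who simplify this analysis so that it needs only bounded independence and no assumption on $\Delta$. They keep the good and bad nodes, the degree classes, and the repeated phases, and they use tail bounds for limited independence. Their analysis also yields a deterministic MPC algorithm, a strengthening that we do not address.

Several of our ingredients come from earlier work. The sampling probability, and the idea of running a Luby step on the sample, are from~\cite{CKPU23}. Gathering the sample together with exceptional nodes and extending an independent set locally appears in~\cite{GP24}. Resolving conflicts in favor of the larger degree is Luby's rule~\cite{Luby86}. Luby steps followed by the removal of $2$-hop neighborhoods are analyzed for trees and high-girth graphs in~\cite{BMU25} and for low arboricity in~\cite{BLMU26}. Packing $O(\log n)$ one-bit executions into a word is a known way to raise the success probability; see, e.g.,~\cite{Ghaffari19}. To our knowledge, the new part is the edge count in Lemmas~\ref{lem:pack}, \ref{lem:insert}, and~\ref{lem:left}.

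\subsection{A High-Level Technical Overview of the Proof}

We sample a set $S$ and let $I$ consist of the sampled nodes that beat all of their sampled neighbors in degree. Since $I$ will be extended to an MIS of a subgraph containing $S$, any node within distance $1$ of $S$ or within distance $2$ of $I$ is taken care of. Let $U$ be the set of remaining nodes. The graph $G[S]$ is easily seen to be sparse, so the task is to show that $G[U]$ is sparse too.

Take $v\in U$ and a neighbor $u$ of smaller degree, and imagine that $u$ and $v$ had been sampled as well. This costs a factor of at most about $\deg(v)$ in probability. In the new outcome, $u$ is the only sampled neighbor of $v$, and $v$ is the only node of $I$ within distance $2$ of $v$. Nodes in this position have disjoint neighborhoods, so their degrees add up to at most $n$. The two factors of $\deg(v)$ cancel, and $G[U]$ has at most $n$ edges in expectation.

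To obtain a high probability bound, we note that once the degrees are known, $I$ and $U$ are computed with $O(1)$ bits per node. We can thus try $O(\log n)$ samples at once and keep one that works.

\section{One-Step 2-Ruling-Set}\label{sec:alg}

Let $V=\{1,\dots,n\}$ with $n\ge2$. For a node or set of nodes $X$, let $N[X]$ and $N^2[X]$ be the sets of nodes at distance at most $1$ and at most $2$ from $X$. Distances are always measured in $G$. We write $e(X)$ for the number of edges of $G[X]$, and we set
\[
d(v)=|N[v]|=\deg(v)+1,\qquad p_v=1/\sqrt{d(v)}.
\]
We order the nodes by degree: $u\prec v$ if $d(u)<d(v)$, or if $d(u)=d(v)$ and $u<v$.

\begin{definition}[Winners and Leftover Nodes]\label{def:sets}
For a set $S\subseteq V$, the \emph{winners} and the \emph{leftover nodes} are
\begin{align*}
I(S)&=\{v\in S: v \text{ has no neighbor } w\in S \text{ with } w\succ v\},\\
U(S)&=V\setminus\bigl(N[S]\cup N^2[I(S)]\bigr).
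\end{align*}
We also let $H(S)=G[S\cup U(S)]$.
\end{definition}

The set $I(S)$ is independent, because the lower of two adjacent nodes of $S$ is not a winner. Algorithm~\ref{alg:main} extends it to an MIS of $H(S)$, for a sample $S$ that makes $H(S)$ small.\footnote{To sample with fair coins, round each $p_v$ up to a power of $1/2$. The bound in Lemma~\ref{lem:sample} becomes $2n$, Lemma~\ref{lem:left} is unaffected, and the threshold $3n$ becomes $6n$.}

\begin{algorithm}[ht]
\caption{One-Step 2-Ruling-Set}\label{alg:main}
\begin{algorithmic}[1]
\Statex \textbf{Input}: A graph $G=(V,E)$ and a constant $c\ge1$. Let $k=\lceil c\log_2 n\rceil$.
\State Draw sets $S_1,\dots,S_k$, placing each $v$ in each $S_i$ independently with probability $p_v$.
\State Let $S$ be the first $S_i$ for which $H(S_i)$ has at most $3n$ edges. If there is none, restart.
\State Gather $H(S)$ and greedily extend $I(S)$ to an MIS $R$ of $H(S)$.
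\Statex \textbf{Output}: The set $R$.
\end{algorithmic}
\end{algorithm}

As $H(S)$ is an induced subgraph, $R$ is independent in $G$. By maximality, every node of $S\cup U(S)$ is within distance $1$ of $R$, and so every node of $N[S]$ is within distance $2$. All other nodes lie in $N^2[I(S)]$, and $I(S)\subseteq R$. This proves correctness.

\begin{theorem}\label{thm:correct}
The output of Algorithm~\ref{alg:main} is always a $2$-ruling set of $G$.
\end{theorem}

\subsection{Structural Properties of the Winners}

From now on, we write each edge as the ordered pair $(u,v)$ with $u\prec v$. The two lemmas of this subsection involve no randomness.

\begin{definition}[Lone Edges]
An edge $(u,v)$ is \emph{lone} for a set $S\subseteq V$ if
\[
N[v]\cap S=\{u,v\}\qquad\text{and}\qquad N^2[v]\cap I(S)=\{v\}.
\]
\end{definition}

There cannot be many lone edges, since each of them occupies a whole neighborhood.

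\begin{lemma}\label{lem:pack}
For every $S\subseteq V$, the sum of $d(v)$ over all edges $(u,v)$ that are lone for $S$ is at most $n$.
\end{lemma}
\begin{proof}
Let $(u,v)$ and $(u',v')$ be distinct lone edges. By the first condition, $v$ determines $u$, so $v\ne v'$. By the second condition, $v'$ is a winner and $v$ is the only winner in $N^2[v]$. Hence $v'\notin N^2[v]$, which means that $N[v]\cap N[v']=\emptyset$. The sum is therefore the total size of pairwise disjoint subsets of $V$.
\end{proof}

On the other hand, an edge whose higher endpoint is left over becomes lone as soon as we add its endpoints to the set.

\begin{lemma}\label{lem:insert}
Let $T\subseteq V$ and let $(u,v)$ be an edge with $v\in U(T)$. Then $(u,v)$ is lone for $T\cup\{u,v\}$.
\end{lemma}
\begin{proof}
Let $S=T\cup\{u,v\}$. The assumption $v\in U(T)$ says that $N[v]\cap T=\emptyset$ and $N^2[v]\cap I(T)=\emptyset$. The first equality gives $N[v]\cap S=\{u,v\}$. Since $u\prec v$, it follows that $v\in I(S)$ and $u\notin I(S)$. Any node of $I(S)$ other than $v$ thus lies in $T$. It has no higher neighbor in $S\supseteq T$, so it belongs to $I(T)$, and by the second equality it lies outside $N^2[v]$.
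\end{proof}

\subsection{Counting the Edges}

In the next two lemmas, $S$ is a single random sample that contains each node $v$ independently with probability $p_v$. We begin with the sampled edges, whose expected number was already shown to be linear in~\cite{CKPU23}.

\begin{lemma}\label{lem:sample}
$\E[e(S)]\le n/2$.
\end{lemma}
\begin{proof}
We have
\[
\E[e(S)]=\sum_{(u,v)\in E}p_up_v\le\sum_{(u,v)\in E}\frac{p_u^2+p_v^2}{2}=\frac12\sum_{v\in V}\frac{\deg(v)}{d(v)}\le\frac n2.\qedhere
\]
\end{proof}

We count the leftover edges by comparing them with the lone edges.

\begin{lemma}\label{lem:left}
$\E[e(U(S))]\le n$.
\end{lemma}
\begin{proof}
Fix an edge $(u,v)$ and let $T=S\setminus\{u,v\}$. The three events $u\in S$, $v\in S$, and $v\in U(T)$ are independent, as they depend on the coins of disjoint sets of nodes. When all three occur, $(u,v)$ is lone for $S$ by Lemma~\ref{lem:insert}. Hence
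\[
\Pr[(u,v)\text{ is lone for }S]\;\ge\;p_up_v\Pr[v\in U(T)]\;\ge\;\frac{\Pr[v\in U(S)]}{d(v)}.
\]
The last step uses two facts: $d(u)\le d(v)$ gives $p_up_v\ge1/d(v)$, and $v\in U(S)$ forces $u,v\notin S$, so that $T=S$ and $v\in U(T)$. Summing over the edges, we get
\[
\E[e(U(S))]\le\sum_{(u,v)\in E}\Pr[v\in U(S)]\le\sum_{(u,v)\in E}d(v)\Pr[(u,v)\text{ is lone for }S].
\]
The right-hand side is the expectation of the sum in Lemma~\ref{lem:pack}, so it is at most $n$.
\end{proof}

It follows that some sample among the $k$ is very likely to be accepted.

\begin{lemma}\label{lem:whp}
With probability at least $1-n^{-c}$, Algorithm~\ref{alg:main} does not restart.
\end{lemma}
\begin{proof}
By Definition~\ref{def:sets}, no edge joins $S_i$ to $U(S_i)$. So $H(S_i)$ has at most $3n/2$ edges in expectation by Lemmas~\ref{lem:sample} and~\ref{lem:left}. By Markov's inequality, it has more than $3n$ edges with probability at most $1/2$. The samples are independent, so all of them fail with probability at most $2^{-k}\le n^{-c}$.
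\end{proof}

\section{Implementation of One-Step 2-Ruling-Set}\label{sec:impl}

In this section, we prove the three parts of the Main Theorem. By Theorem~\ref{thm:correct} and Lemma~\ref{lem:whp}, it is enough to implement one attempt of Algorithm~\ref{alg:main} within the stated resources. We assume $k\le n$, since otherwise the whole graph has constant size and can be gathered directly.

All $k$ samples are processed together. The membership of a node in $k$ sets, one for each sample, is stored as a $k$-bit vector, which takes $O(1)$ words. Given these vectors for sets $X_1,\dots,X_k$, the vector of $v$ for $N[X_1],\dots,N[X_k]$ is the bitwise OR of the vectors of the nodes in $N[v]$. An attempt then consists of six stages.
\begin{enumerate}
\item Compute $d(v)$ for every node $v$, and draw the vectors for the sets $S_i$.
\item Compute the vectors for $N[S_i]$ by an OR over $N[v]$. At the same time, take the OR over the neighbors $w\succ v$ only, which determines the vectors for $I(S_i)$.
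\item Compute the vectors for $N[I(S_i)]$ by an OR over $N[v]$.
\item Compute the vectors for $N^2[I(S_i)]$ in the same way. This determines those for $S_i\cup U(S_i)$.
\item Count the edges of each $H(S_i)$, and choose $S$ or restart.
\item Collect the at most $3n$ edges of $H(S)$ in one place and compute $R$.
\end{enumerate}
We call the degrees, the vectors, and the $k$ edge counters the \emph{state}. It occupies $O(n)$ words. Each of Stages 1--5 accumulates $O(n)$ sums or ORs over the edges, and the contribution of an edge is determined by the state at the start of that stage.

\subsection{Congested Clique}

In the Congested Clique~\cite{LPPP05}, each node of $G$ is a machine that initially knows its incident edges. In one round, every node may send a separate message of $O(\log n)$ bits to every other node.

Stage 1 is local. At the start of each of Stages 2--5, every node sends its degree and its vectors to its neighbors, and Stages 2--4 need nothing more. In Stage 5, each node of $H(S_i)$ sends its degree in $H(S_i)$ to node $i$, which announces half of the sum to all nodes.

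Stage 6 is an easy case of Lenzen's routing problem~\cite{Lenzen13}, and we solve it directly. Each edge of $H(S)$ is held by its higher endpoint, and every node announces how many edges it holds. Using prefix sums, the nodes number these edges consecutively so that each node holds an interval of fewer than $n$ numbers. Edge $j$ is sent to node $1+(j\bmod n)$, so no node sends two edges to the same recipient. Every node now has at most three edges. It forwards them to node $1$, along with its own membership in $H(S)$ and $I(S)$. Node $1$ computes $R$ and tells each node its output.

\begin{theorem}
In the Congested Clique, Algorithm~\ref{alg:main} computes a $2$-ruling set in $O(1)$ rounds w.h.p.
\end{theorem}

\subsection{Linear Memory MPC Model}

In the linear memory MPC model~\cite{KSV10}, the edges are distributed arbitrarily over $M$ machines. Each machine stores $O(n)$ words and may send and receive $O(n)$ words per round. Total memory $O(n+m)$ corresponds to $M=O(1+m/n)$, and in particular $M=O(n)$.

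Every machine keeps a copy of the state. In each of Stages 1--5, it computes the contribution of its own edges, which is an array of $L=O(n)$ entries of $O(1)$ words each. It cuts this array into $M$ blocks of at most $\lceil L/M\rceil$ entries and sends block $j$ to machine $j$. Machine $j$ combines the blocks it receives, entry by entry, and sends the result to all machines. In either of these two rounds, a machine sends and receives at most $M\lceil L/M\rceil\le L+M=O(n)$ entries. In Stage 1, the machine that obtains $d(v)$ also draws the vector of $v$ and sends it along, so all copies of the state agree. In Stage 6, all edges of $H(S)$ are sent to machine $1$, which computes $R$.

\begin{theorem}
In the MPC model with $O(n)$ words per machine and $O(n+m)$ words in total, Algorithm~\ref{alg:main} computes a $2$-ruling set in $O(1)$ rounds w.h.p.
\end{theorem}

\subsection{Semi-streaming}

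In the semi-streaming model~\cite{FKMSZ05}, the algorithm reads the graph in passes, each of which presents every edge once, in an arbitrary order.

We keep the state in memory. Sums and ORs can be updated one edge at a time, so each of Stages 1--5 takes one pass. One more pass stores the edges of $H(S)$, after which $R$ is computed in memory. This gives the last part of the Main Theorem.

\begin{theorem}
In the semi-streaming model with $O(n)$ words of space, Algorithm~\ref{alg:main} computes a $2$-ruling set in six passes w.h.p.
\end{theorem}

\begin{thebibliography}{99}

\bibitem{ABI86}
N.~Alon, L.~Babai, and A.~Itai.
A fast and simple randomized parallel algorithm for the maximal independent set problem.
\emph{Journal of Algorithms}, 7(4):567--583, 1986.

\bibitem{BLMU26}
M.~Baumecker, R.~Latypov, Y.~Maus, and J.~Uitto.
Near-optimal distributed 2-ruling sets on graphs with low arboricity.
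arXiv:2606.11974, 2026.

\bibitem{BMU25}
M.~Baumecker, Y.~Maus, and J.~Uitto.
Near-optimal distributed ruling sets for trees and high-girth graphs.
arXiv:2504.21777, 2025.

\bibitem{CKPU23}
M.~Cambus, F.~Kuhn, S.~Pai, and J.~Uitto.
Time and space optimal massively parallel algorithm for the 2-ruling set problem.
In \emph{DISC}, 2023. arXiv:2306.00432.

\bibitem{FKMSZ05}
J.~Feigenbaum, S.~Kannan, A.~McGregor, S.~Suri, and J.~Zhang.
On graph problems in a semi-streaming model.
\emph{Theoretical Computer Science}, 348(2--3):207--216, 2005.

\bibitem{Ghaffari19}
M.~Ghaffari.
Distributed maximal independent set using small messages.
In \emph{SODA}, 2019.

\bibitem{GGKMR18}
M.~Ghaffari, T.~Gouleakis, C.~Konrad, S.~Mitrovi\'c, and R.~Rubinfeld.
Improved massively parallel computation algorithms for MIS, matching, and vertex cover.
In \emph{PODC}, 2018.

\bibitem{GP24}
J.~Giliberti and Z.~Parsaeian.
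Massively parallel ruling set made deterministic.
In \emph{DISC}, 2024. arXiv:2406.12727.

\bibitem{HPS14}
J.~W. Hegeman, S.~V. Pemmaraju, and V.~B. Sardeshmukh.
Near-constant-time distributed algorithms on a congested clique.
In \emph{DISC}, 2014. arXiv:1408.2071.

\bibitem{KSV10}
H.~Karloff, S.~Suri, and S.~Vassilvitskii.
A model of computation for MapReduce.
In \emph{SODA}, 2010.

\bibitem{Lenzen13}
C.~Lenzen.
Optimal deterministic routing and sorting on the congested clique.
In \emph{PODC}, 2013.

\bibitem{LPPP05}
Z.~Lotker, B.~Patt-Shamir, E.~Pavlov, and D.~Peleg.
Minimum-weight spanning tree construction in $O(\log\log n)$ communication rounds.
\emph{SIAM Journal on Computing}, 35(1):120--131, 2005.

\bibitem{Luby86}
M.~Luby.
A simple parallel algorithm for the maximal independent set problem.
\emph{SIAM Journal on Computing}, 15(4):1036--1053, 1986.

\end{thebibliography}

\end{document}
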